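# Exact Driven Markovian Quantum Criticality in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a condensation transition of an interacting one-dimensional open Bose gas in which quantum scaling extends to arbitrarily long distances. The system is the gas with quantum diffusion introduced by Marino and Diehl, with a two-photon drive replacing one-body pump and loss. For every mass and collision strength, and all positive dissipation rates, we prove that the exponents are $\beta=1/2$, $\nu=1$ and $z=2$. We obtain the Green's function in closed form, with a relative error that vanishes at the transition uniformly in momentum and frequency. The ratio of coherent to dissipative propagation is unrenormalized, and the distribution function is non-thermal at every scale. An $O(N)$ extension breaks a continuous symmetry with the same exponents.

*Introduction –* Markovian noise usually acts on a critical mode like a temperature. Driven open quantum systems therefore tend to lose their coherence and to thermalize at long distances [1,2]. Marino and Diehl [3,4] proposed a way around this. They added the Lindblad operator $\partial_x\phi$, whose noise vanishes at zero momentum, to a pumped one-dimensional Bose gas. A truncated functional renormalization group (FRG) then gave an interacting fixed point that is both coherent and non-thermal.

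That result has two limits. The truncation has no small parameter. Moreover, a flat noise level cuts the scaling off at a Markov scale $\Lambda_M$, estimated as $\Lambda_M\lesssim0.2\Lambda_G$ in terms of the Ginzburg scale $\Lambda_G$. At longer distances the behaviour is classical.

Later work found further non-equilibrium quantum fixed points, for bosons with an absorbing vacuum [5] and for fermions with a symmetry-protected dark state [6]. Both rest on expansions around four dimensions. Numerical work on quadratically driven lattices found a regime governed by the equilibrium quantum Ising point [7]. Can an interacting Bose gas with local Markovian dynamics have a true condensation transition in one dimension, coherent and non-thermal at all scales? Can its universal properties be computed without truncation?

We answer both questions affirmatively, by feeding the gas of Ref. [3] with coherent pairs. Our results are the following.

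(i) *Interacting critical point.* The correlation length exponent is $\nu=1$, twice its mean-field value. We find the gap, the scaling function and the leading correction to scaling, with their amplitudes.

(ii) *Coherence at all scales.* The ratio of the coherent and dissipative kinetic coefficients is exactly marginal.

(iii) *No thermalization and no Markov scale.* The distribution function equals one at all frequencies, and $\Lambda_M=0$.

(iv) *Continuous symmetry.* An $O(N)$ gas, which for $N=2$ has a $U(1)$ condensate, has the same $\beta$, $\nu$ and $z$.

Two ingredients are known. The dark states that we use were found for finite resonator arrays by Zapletal, Nunnenkamp and Brunelli [8], who studied cat-state preparation and a single-mode Zeno limit (see also [9]). Also, without coherent propagation and collisions, our effective generator is that of the classical reaction $A+A\rightleftharpoons\emptyset$ in the Doi–Peliti representation [10]. For instantaneous reactions this process is solvable through the Glauber chain [11,12] or the method of intervals [13]. We therefore claim no novelty for the line shape in that special case.

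What is new is the critical theory of the infinite quantum gas at finite complex couplings, where those solutions do not apply. It follows from a sharp inequality for the outermost particles of a many-body wave function and from a uniform resolvent estimate. All proofs are in the Supplemental Material.

*A platform for noiseless condensation –* We consider a bosonic field on the line, evolving by

$$
\partial_t\rho=-i[H,\rho]+\int_x\Big(2K_I\,\mathcal D[\partial_x\phi]+\gamma_t\,\mathcal D[\phi^2]\Big)\rho, \tag{1}
$$

$$
H=\int_x\Big[K_R\,\partial_x\phi^\dagger\partial_x\phi+\frac\lambda2\phi^{\dagger2}\phi^2+\frac12\big(g\phi^{\dagger2}+g^*\phi^2\big)\Big],
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The rates $K_I$ and $\gamma_t$ are positive, and $K_R$ and $\lambda$ are arbitrary real numbers. The resonant two-photon drive $g$ is the tuning parameter. Circuit implementations of these terms are described in Refs. [3,8]. We define

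$$
D=K_I+iK_R,\quad u=\gamma_t+i\lambda,\quad r=\frac{K_R}{K_I},\quad \Lambda_G=\frac{\gamma_t}{K_I},\quad \alpha^2=-\frac{ig}{u},\quad n=|\alpha|^2 .
$$

The drive can be absorbed into the two-body terms. Set $Q=\phi^2-\alpha^2$ and use

$$
\mathcal D[Q+\alpha^2]\rho=\mathcal D[Q]\rho+\tfrac12[\alpha^{*2}Q-\alpha^2Q^\dagger,\rho].
$$

In Eq. (1), the commutator with $Q^\dagger$ then has the coefficient $-(u\alpha^2+ig)/2=0$, and the one with $Q$ cancels likewise. Hence

$$
\partial_t\rho=-M\rho-\rho M^\dagger+\int_x\big(2K_I\,\partial_x\phi\,\rho\,\partial_x\phi^\dagger+\gamma_t\,Q\rho Q^\dagger\big),
$$

$$
M=\int_x\Big(D\,\partial_x\phi^\dagger\partial_x\phi+\frac u2\,Q^\dagger Q\Big). \tag{2}
$$

The two uniform coherent states $\phi=\pm\alpha$ are dark [8]. They break the symmetry $\phi\to-\phi$ and have long-range order, $\langle\phi^\dagger(x)\phi(y)\rangle=n$ at all distances. Since $|\langle\phi\rangle|=|g/u|^{1/2}$, the order parameter exponent is $\beta=1/2$. When $g$ changes sign, the condensate vanishes and reappears in the orthogonal quadrature. This is the transition that we study.

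*Exact dynamics above the dark state –* Let $|\Omega\rangle$ be the state $\phi=\alpha$, and let $b=\phi-\alpha$. We work in the Fock space of $b$ on the infinite line, so the thermodynamic limit precedes the limit $g\to0$. The jump terms vanish on every operator $|\psi\rangle\langle\Omega|$. The quantum regression formula therefore gives

$$
\langle A(t)B\rangle=\langle\Omega|Ae^{-Mt}B|\Omega\rangle,\qquad
\langle B\,A(t)\rangle=\langle\Omega|Be^{-M^\dagger t}A|\Omega\rangle \tag{3}
$$

for $t\ge0$. The central quantity is the susceptibility

$$
\chi(k,s)=\int_0^\infty\! dt\int_x e^{-st-ikx}\langle b(x,t)\,b^\dagger(0,0)\rangle .
$$

Because $b|\Omega\rangle=0$, Eq. (3) shows that the anomalous Green's functions vanish and that

$$
G^R(k,\omega)=-i\chi(k,-i\omega),\qquad G^K=G^R-G^A . \tag{4}
$$

The stationary state is simple, but its excitations interact. Indeed $Q=b^2+2\alpha b$, so $M$ couples sectors with all numbers of excitations. Mean-field theory drops the term $b^2$ and gives $\chi^{-1}=s+Dk^2+2un$, with $\nu=1/2$. The dimensionless interaction $u/(Dn)$ diverges at the transition, and this approximation fails there.

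*An Exact Non-Equilibrium Quantum Universality Class.*

*(i) Interacting critical point –* Let $\Delta$ be the largest rate such that $\|e^{-Mt}\psi\|\le e^{-\Delta t}\|\psi\|$ for all $\psi\perp\Omega$ and $t\ge0$. By Eq. (3), it bounds the decay of every connected two-time correlation function.

**Theorem 1.** *For every $n>0$,*

$$
\frac{K_In^2}{2}\min_{0\le y\le2}\Big[(2-y)^4+\frac{\Lambda_G}{n}y^2\Big]\le\Delta\le\min\big(8K_In^2,\;2\gamma_tn\big). \tag{5}
$$

*In particular, $8K_In^2(1-16n/\Lambda_G)\le\Delta\le8K_In^2$.*

The two bounds meet in both limits. For $n\gg\Lambda_G$ they give the mean-field gap $2\gamma_tn\propto|g|$. For $n\ll\Lambda_G$ they give $8K_In^2\propto|g|^2$, so that $z\nu=2$.

Our main result determines the whole response.

**Theorem 2.** *Let $\xi=1/(4n)=|u|/(4|g|)$ and, with the principal square root,*

$$
\chi_*(k,s)^{-1}=s+Dk^2+\frac{D}{\xi^2}\Big[1+\sqrt{1+\xi^2\big(k^2+2s/D\big)}\Big]. \tag{6}
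$$

*For every $n>0$, every real $k$ and every $s$ with $\operatorname{Re}s\ge0$,*

$$
\Big|\frac{\chi(k,s)}{\chi_*(k,s)}-1\Big|\le192\,(1+r^2)^3\,\frac{n}{\Lambda_G}. \tag{7}
$$

*The order of the error is optimal. As $n\to0$,*

$$
\chi(0,0)=\frac{1}{32Dn^2}\Big[1+\frac{24\,nD}{u}+o(n)\Big]. \tag{8}
$$

The combination $D\chi_*/\xi^2$ depends only on $k\xi$ and $s\xi^2/D$. Thus $\nu=1$, $z=2$ and $\eta=0$. Equation (8) gives the susceptibility exponent $\gamma=2$ and the correction-to-scaling exponent $\omega_c=1$. The couplings $\lambda$ and $\gamma_t$ enter $\chi_*$ only through $\xi$, which proves universality with respect to them. Here $\xi$ is the length scale of the response, since connected normal-ordered correlations vanish in a coherent state. Table I collects the exponents.

| | $\nu$ | $\eta_{K_R}=\eta_{K_I}$ | $\eta_Z$ | $\eta_{\gamma_d}$ | $\Lambda_M/\Lambda_G$ |
|---|---|---|---|---|---|
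| Pair drive, exact | 1 | 0 | 0 | 0 | 0 |
| Pair drive, mean field | 1/2 | 0 | 0 | 0 | 0 |
| Incoherent pump, FRG [3] | 0.405 | −0.025 | $0.08+0.04i$ | −0.26 | $\lesssim0.2$ |

*TABLE I. Critical data in the notation of Ref. [3]. The anomalous dimensions refer to the kinetic coefficients, the wave-function renormalization and the diffusive noise. The last row concerns a different drive and is shown for comparison.*

Interactions also remove the mean-field quasiparticle pole. The only singularity of $\chi_*$ on its principal sheet is a branch cut. It describes a droplet of the opposite condensate, bounded by two domain walls. A wall of momentum $k$ has the complex rate $D(4n^2+k^2)$.

*(ii) Coherence at all scales –* The branch point of Eq. (6) lies at

$$
\omega_k=\tfrac12(K_R-iK_I)\big(k^2+\xi^{-2}\big). \tag{9}
$$

At $g=0$ a single particle propagates freely, and $\chi^{-1}=s+Dk^2$ exactly. In the opposite regime, at small $k\xi$ and $s\xi^2/D$,

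$$
\chi_*^{-1}=2D\xi^{-2}+2s+\tfrac32Dk^2+\dots
$$

In each case the ratio of propagation to damping is the microscopic $r$. It is therefore exactly marginal and labels a line of scaling limits. At the semiclassical condensation transition, by contrast, this ratio flows to zero [1]. The coefficient of $s$ in the last expansion is real and independent of $\xi$, so the limit cycle found in Ref. [3] does not occur here.

*(iii) No thermalization and no Markov scale –* Define the distribution function by $G^K=F\,(G^R-G^A)$. Equation (4) gives

$$
F(k,\omega)=1 \tag{10}
$$

for all couplings. For $g\neq0$ the spectral weight $2\operatorname{Re}\chi(k,-i\omega)$ is strictly positive at every real frequency, as a consequence of Theorem 1. A thermal distribution $\coth[(\omega-\mu)/2T]$ changes sign at $\omega=\mu$, even at $T=0$. No temperature and no finite chemical potential can therefore reproduce Eq. (10).

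Equation (10) also says that correlations and responses scale alike, which is the quantum scaling of Ref. [3]. The exact noise kernel is $P^K=2i\operatorname{Re}\chi^{-1}$. At $k=\omega=0$ it equals $4iK_I\xi^{-2}[1+O(n/\Lambda_G)]$ and vanishes together with the gap. At the critical point it is exactly $2iK_Ik^2$. Hence $\Lambda_M=0$, and the critical window $\xi^{-1}\ll k\ll\Lambda_G$ grows without bound as $g\to0$.

*(iv) Continuous symmetry –* Let $\boldsymbol\phi$ have $N\ge2$ components, each with the same kinetic term and quantum diffusion. Replace $\phi^2$ by $\boldsymbol\phi\cdot\boldsymbol\phi$ throughout Eq. (1). The model is then $O(N)$ symmetric. For $N=2$ we have $\boldsymbol\phi\cdot\boldsymbol\phi=2a_+a_-$ with $a_\pm=(\phi_1\pm i\phi_2)/\sqrt2$. This is a non-degenerate parametric drive with the symmetry $a_\pm\to e^{\pm i\theta}a_\pm$.

Equation (2) holds with $Q=\boldsymbol\phi\cdot\boldsymbol\phi-\alpha^2$. The dark state $\boldsymbol\phi=(\alpha,0,\dots,0)$ breaks the continuous symmetry, and Eqs. (4) and (10) remain valid.

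**Theorem 3.** *The transverse susceptibility is exactly $\chi_\perp=1/(s+Dk^2)$. For real $q$ and $\operatorname{Re}(D\sigma)>0$, the longitudinal one has a limit*

$$
X_N(q,\sigma)=\lim_{n\to0}Dn^2\,\chi_\parallel(nq,Dn^2\sigma)
$$

*that is independent of $D$ and $u$. For $\sigma>0$,*

$$
\frac4N\sqrt{q^2+2\sigma}\;\le\;\frac1{X_N}-\sigma-q^2\;\le\;\frac4{N-1}\sqrt{q^2+2\sigma}. \tag{11}
$$

The Goldstone modes thus keep the ratio $r$ exactly. The longitudinal response is free at large $q$ and is dominated by pairs of Goldstone modes at small $q$ and $\sigma$. The crossover occurs at $k\sim n\propto|g|$, so $\nu=1$ and $z=2$ for every $N$.

*Conclusions –* A coherent pair drive turns the Bose gas with quantum diffusion into a system with a true condensation transition in one dimension. Its critical point is interacting, coherent and non-thermal at arbitrarily long distances. For one component, its scaling function is known with a proven error bound.

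The model requires that one-body loss, incoherent pump and detuning be absent. These are relevant perturbations, although the exact solution shows that interactions do not generate them. Our theorems concern stationary states, their two-time correlations and their linear response. We have not proved convergence to the dark states from arbitrary initial conditions, and $\Delta$ is not the gap of the full Liouvillian. That question involves the jump terms in Eq. (2), through the coarsening of domain walls, and is a natural next step.

**References**

[1] L. M. Sieberer, S. D. Huber, E. Altman and S. Diehl, Phys. Rev. Lett. **110**, 195301 (2013).
[2] L. M. Sieberer, M. Buchhold, J. Marino and S. Diehl, Rev. Mod. Phys. **97**, 025004 (2025).
[3] J. Marino and S. Diehl, Phys. Rev. Lett. **116**, 070407 (2016), arXiv:1508.02723.
[4] J. Marino and S. Diehl, Phys. Rev. B **94**, 085150 (2016).
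[5] F. Thompson and A. Kamenev, arXiv:2409.07047.
[6] R. Mittal, T. Zander, J. Lang and S. Diehl, arXiv:2507.14318.
[7] R. Rota, F. Minganti, C. Ciuti and V. Savona, Phys. Rev. Lett. **122**, 110405 (2019).
[8] P. Zapletal, A. Nunnenkamp and M. Brunelli, PRX Quantum **3**, 010301 (2022), arXiv:2103.12457.
[9] M. Mamaev, L. C. G. Govia and A. A. Clerk, Quantum **2**, 58 (2018); J. Lebreuilly, C. Aron and C. Mora, arXiv:1809.10634.
[10] M. Doi, J. Phys. A **9**, 1465 (1976); L. Peliti, J. Physique **46**, 1469 (1985).
[11] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).
[12] P.-A. Bares and M. Mobilia, arXiv:cond-mat/9812100; P. Mayer and P. Sollich, arXiv:cond-mat/0307214.
[13] D. ben-Avraham, M. A. Burschka and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).
[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chs. VI and IX.
[15] E. B. Davies, Rep. Math. Phys. **11**, 169 (1977).

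---

# Supplemental Material

## Wave functions and the generator

Choose the phase of $\phi$ so that $\alpha>0$, and measure lengths in units of $1/n$. Then

$$
\frac{M}{n^2}=D\,T+\frac{u}{2n}\int_xQ^\dagger Q,\qquad T=\int_x\partial_xb^\dagger\partial_xb,\qquad Q=b^2+2b .
$$

A state $\psi\perp\Omega$ is described by the symmetric functions $\psi_m=\langle\Omega|b(x_1)\cdots b(x_m)|\psi\rangle$, $m\ge1$. With $S_m=\{x_1<\dots<x_m\}$,

$$
\|\psi\|^2=\sum_m\int_{S_m}|\psi_m|^2,\qquad
T(\Phi,\psi)=\sum_m\int_{S_m}\sum_{i=1}^m\overline{\partial_i\Phi_m}\,\partial_i\psi_m .
$$

We write $T[\psi]=T(\psi,\psi)$. For $Y\in S_m$ and $m\ge0$,

$$
(Q\psi)(x;Y)=\psi_{m+2}(x,x,Y)+2\psi_{m+1}(x,Y),\qquad
\|Q\psi\|^2=\sum_{m\ge0}\int dx\int_{S_m}|Q\psi|^2 .
$$

Everything commutes with translations, so we work at fixed total momentum $q=k/n$. All integrals are then taken per unit length.

The form domain consists of the states with $T[\psi]+\|Q\psi\|^2<\infty$. Each $\psi_m$ lies in the Sobolev space $H^1$, so its values at coinciding points exist as continuous traces. Convergence in the form norm implies convergence of each component and of its traces. Hence the form is closed.

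States with finitely many components form a core. To see this, multiply $\psi_m$ by a smooth cutoff $h(m/R)$. The error made in commuting the cutoff through $Q$ has squared norm $O(1/R)\|\psi\|^2$.

Since $\operatorname{Re}D$ and $\operatorname{Re}u$ are positive, the form of $M$ is densely defined, closed and sectorial, with non-negative real part. Such a form defines a unique operator $M$, and $e^{-Mt}$ is a contraction semigroup [14]. The Lindblad evolution is defined by iterating the jump terms [15], and Eq. (3) holds term by term.

We will use the outermost traces

$$
(B_L\psi)_m=\psi_{m+1}(x_1,x_1,x_2,\dots,x_m),\qquad
(B_R\psi)_m=\psi_{m+1}(x_1,\dots,x_m,x_m).
$$

The function $Q_L\psi=(B_L+2)\psi$ is the restriction of $(Q\psi)(x;Y)$ to configurations where $x$ is leftmost. Similarly, $Q_R\psi=(B_R+2)\psi$ is its restriction to those where $x$ is rightmost. Therefore

$$
\|Q_L\psi\|\le\|Q\psi\|,\qquad\|Q_R\psi\|\le\|Q\psi\|. \tag{S1}
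$$

## Bounds on the gap

Differentiating $\|e^{-Mt}\psi\|^2$ shows that

$$
\frac{\Delta}{n^2}=\inf_{\|\psi\|=1,\ \psi\perp\Omega}\Big(K_I\,T[\psi]+\frac{\gamma_t}{2n}\|Q\psi\|^2\Big). \tag{S2}
$$

*Lower bound.* Define

$$
T_L=\sum_{m\ge2}\int_{S_m}|\partial_1\psi_m|^2,\qquad T_R=\sum_{m\ge2}\int_{S_m}|\partial_m\psi_m|^2 .
$$

For $m\ge2$ the two outermost particles are distinct, so $T_L+T_R\le T[\psi]$. Integrating over $x_1$ from $-\infty$ to $x_2$ and using the Cauchy–Schwarz inequality,

$$
\|B_L\psi\|^2=\sum_{m\ge2}\int_{S_m}\partial_1|\psi_m|^2\le2\|\psi\|\sqrt{T_L}.
$$

Let $\|\psi\|=1$ and $y=\|Q\psi\|$, and suppose first that $y\le2$. By (S1), $\|B_L\psi\|\ge2-y$. Hence $T_L\ge(2-y)^4/4$. The same holds for $T_R$, and so

$$
T[\psi]\ge\tfrac12(2-y)^4. \tag{S3}
$$

If $y>2$, the second term of (S2) alone exceeds its value at $y=2$. This proves the lower bound in Eq. (5). Inserting $(2-y)^4\ge16-32y$ and minimizing over $y$ gives $\Delta\ge8K_In^2(1-16n/\Lambda_G)$.

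*Upper bound.* A normalized one-particle plane wave has $T=q^2$ and $\|Q\psi\|=2$. Letting $q\to0$ gives $\Delta\le2\gamma_tn$.

For the other bound we use a state that depends only on the outermost particles, in the spirit of the method of intervals [13]:

$$
\psi_m=(-2)^{m-1}w(x_1,x_m),\qquad w(y,z)=X\,e^{iq(y+z)/2-p(z-y)},\qquad\operatorname{Re}p>2. \tag{S4}
$$

Doubling a point leaves the outermost points unchanged, so $Q\psi=0$. The $m-2$ inner points contribute the volume $(z-y)^{m-2}/(m-2)!$, and the sum over $m\ge2$ produces the weight $4e^{4(z-y)}$. Thus

$$
\|\psi\|^2=|X|^2\Big(1+\frac{4}{2\operatorname{Re}p-4}\Big),\qquad
T[\psi]=|X|^2\Big(q^2+\frac{4(2|p|^2+q^2/2)}{2\operatorname{Re}p-4}\Big).
$$

As $p\downarrow2$, the ratio $T[\psi]/\|\psi\|^2$ tends to $8+q^2/2$. Hence $\Delta\le8K_In^2$, and Theorem 1 is proved. ∎

Since $\Delta>0$, the resolvent $(s+M)^{-1}$ exists on $\Omega^\perp$ for $\operatorname{Re}s\ge0$. Let $f$ be the one-particle state $e^{iqx}$, so that $\chi=\langle f,(s+M)^{-1}f\rangle$. Then $\operatorname{Re}\chi\ge\Delta\|(s+M)^{-1}f\|^2>0$, as used after Eq. (10).

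## The scaling function and its error

Put $\sigma=s/(Dn^2)$, with $\operatorname{Re}(D\sigma)\ge0$. Then $Dn^2\chi=\langle f,\psi\rangle$, where $\psi$ is the unique solution of

$$
D\big[\sigma\langle\Phi,\psi\rangle+T(\Phi,\psi)\big]+\frac u{2n}\langle Q\Phi,Q\psi\rangle=D\langle\Phi,f\rangle \tag{S5}
$$

for all $\Phi$ in the form domain. We first solve the problem under the constraint $Q\psi=0$, keeping track of the Lagrange multiplier. We then bound the error as in a penalty method.

Define

$$
\zeta=\sqrt{16+q^2+2\sigma},\qquad P=4+\zeta,\qquad c=K_I/|D|=(1+r^2)^{-1/2}.
$$

We have $\operatorname{Re}(D\zeta^2)\ge K_I(16+q^2)$. This bounds $|\zeta|$ from below and gives $|\arg\zeta^2|\le\pi/2+|\arg D|$. The latter implies $(\operatorname{Re}\zeta)^2\ge|\zeta|^2(1-\sqrt{1-c^2})/2$. Therefore

$$
|\zeta|^2\ge c\,(16+q^2),\qquad\operatorname{Re}\zeta\ge\frac c2|\zeta|\ge2c^{3/2}. \tag{S6}
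$$

*Step 1: the constrained solution.* Let $\psi_*$ have the form (S4), and let $\Phi$ have finitely many components. For $m\ge2$, integration by parts in $x_1$ and $x_m$ gives

$$
\int_{S_m}\sum_i\overline{\partial_i\Phi_m}\,\partial_i\psi_{*m}
=(-2)^{m-1}\Big[-\int_{S_m}\overline{\Phi_m}\,(w_{yy}+w_{zz})+\int_{S_{m-1}}\big(\overline{B_L\Phi}\,w_y-\overline{B_R\Phi}\,w_z\big)\Big].
$$

The derivatives of $w$ are evaluated at the outermost points. Substitute $B_{L,R}=Q_{L,R}-2$, and use

$$
w_y-w_z=2p\,w,\qquad w_{yy}+w_{zz}=(2p^2-q^2/2)\,w .
$$

In $\sigma\langle\Phi,\psi_*\rangle+T(\Phi,\psi_*)$, the integral of $\overline{\Phi_m}\,\psi_{*m}$ then has the coefficient

$$
\sigma+q^2+8p\quad(m=1),\qquad\qquad\sigma+\frac{q^2}2-2p^2+8p\quad(m\ge2).
$$

The second coefficient vanishes for $p=P/2$, and $\operatorname{Re}p>2$ by (S6). We choose the amplitude $X$ to be the inverse of the first:

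$$
\frac1X=\sigma+q^2+16+4\zeta=\frac{P^2+q^2}{2}. \tag{S7}
$$

Thus $\langle f,\psi_*\rangle=X=Dn^2\chi_*$, with $\chi_*$ as in Eq. (6). The remaining terms contain $Q_{L,R}\Phi$, and we obtain

$$
\sigma\langle\Phi,\psi_*\rangle+T(\Phi,\psi_*)=\langle\Phi,f\rangle+\langle Q\Phi,J\rangle. \tag{S8}
$$

The multiplier $J(x;Y)$ is read off directly.

- For empty $Y$, it equals $-4p\,w(x,x)$.
- For $m\ge2$ points in total, it equals $(-2)^mw_y$ if $x$ is leftmost, $-(-2)^mw_z$ if $x$ is rightmost, and zero otherwise.

Summing over the inner points as before,

$$
\|J\|^2=|X|^2\Big[4|P|^2+\frac{8(|P|^2+q^2)}{\operatorname{Re}\zeta}\Big]. \tag{S9}
$$

This is finite, so (S8) extends by continuity to the whole form domain.

*Step 2: the error.* Let $e=\psi-\psi_*$. Subtract $D$ times (S8) from (S5) and use $Q\psi_*=0$:

$$
D\big[\sigma\langle\Phi,e\rangle+T(\Phi,e)\big]+\frac u{2n}\langle Q\Phi,Qe\rangle=-D\langle Q\Phi,J\rangle. \tag{S10}
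$$

Taking $\Phi=e$ and the real part gives

$$
K_I\,T[e]+\frac{\gamma_t}{2n}\|Qe\|^2\le|D|\,\|Qe\|\,\|J\|,\qquad\text{so that}\qquad\|Qe\|\le\frac{2n|D|}{\gamma_t}\|J\|. \tag{S11}
$$

Let $\tilde\psi_*$ and $\tilde J$ be given by Step 1 with $\sigma$ and $\zeta$ replaced by their complex conjugates. Then $\|\tilde J\|=\|J\|$. Equation (S8) for this pair, with $\Phi=e$, reads after conjugation

$$
\sigma\langle\tilde\psi_*,e\rangle+T(\tilde\psi_*,e)=\langle f,e\rangle+\langle\tilde J,Qe\rangle .
$$

The left side vanishes by (S10) with $\Phi=\tilde\psi_*$, because $Q\tilde\psi_*=0$. Hence

$$
Dn^2\chi-X=-\langle\tilde J,Qe\rangle,\qquad
\Big|\frac{\chi}{\chi_*}-1\Big|\le\frac{2n|D|}{\gamma_t}\,\frac{\|J\|^2}{|X|}. \tag{S12}
$$

*Step 3: uniformity.* We have $|P^2+q^2|=|P+iq|\,|P-iq|\ge(\operatorname{Re}P)^2$, so $|X|\le2/(\operatorname{Re}P)^2$. From (S6),

$$
|P|^2\le4c^{-2}(\operatorname{Re}P)^2,\qquad q^2\le4c^{-3}(\operatorname{Re}P)^2 .
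$$

Inserting these bounds into (S9) gives

$$
\frac{\|J\|^2}{|X|}\le2\Big[\frac{16}{c^2}+\frac{8\,(4c^{-2}+4c^{-3})}{2c^{3/2}}\Big]\le96\,c^{-9/2}.
$$

Since $|D|/\gamma_t=1/(c\Lambda_G)$, the relative error is at most $192\,c^{-11/2}\,n/\Lambda_G$. This implies Eq. (7).

*Step 4: the leading correction.* Fix $q$ and $\sigma$, and let $n\to0$. By (S11), (S2) and Theorem 1, $T[e]+\|e\|^2=O(n)$ and $Qe/n$ is bounded. Equation (S10) then gives

$$
\Big\langle Q\Phi,\ \frac{u}{2n}Qe+DJ\Big\rangle\to0\qquad\text{for every }\Phi .
$$

The range of $Q$ is dense. To check this, take a smooth function $v(x;Y)$, symmetric in the $m$ points of $Y$, with compact support away from all coincidences. Such functions span a dense subspace. Let $\Phi$ have the single component

$$
\Phi_{m+2}=\sum_{i<j}v\Big(\frac{x_i+x_j}2;\{x_l\}_{l\ne i,j}\Big)\,h\Big(\frac{x_i-x_j}{\epsilon}\Big),
$$

where $h$ is smooth, even and compactly supported, with $h(0)=1$. For small $\epsilon$ we have $\Phi_{m+2}(x,x,Y)=v(x;Y)$, while $\|\Phi\|=O(\sqrt\epsilon)$. Hence $Q\Phi\to v$.

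It follows that $Qe/n$ converges weakly to $-2DJ/u$. By (S12), and the same summation that gave (S9),

$$
Dn^2\chi=X+\frac{2nD}{u}\langle\tilde J,J\rangle+o(n)
=X+\frac{8nD}{u}X^2\Big[P^2+\frac{2(P^2+q^2)}{\zeta}\Big]+o(n). \tag{S13}
$$

At $q=\sigma=0$ we have $\zeta=4$, $P=8$ and $X=1/32$. This gives Eq. (8) and completes the proof of Theorem 2. ∎

## The $O(N)$ gas

The wave functions now carry component indices, and $Q=\mathbf b\cdot\mathbf b+2b_1$. The construction of $M$ is unchanged. A transverse one-particle state is annihilated by $Q$. It is therefore an eigenstate of $M$ with eigenvalue $Dk^2$, which gives $\chi_\perp$.

*Existence of the limit.* For $\chi_\parallel$, Eq. (S5) holds with $f$ in component 1. Taking $\Phi=\psi$ and the real part,

$$
\operatorname{Re}(D\sigma)\|\psi\|^2+K_I\,T[\psi]+\frac{\gamma_t}{2n}\|Q\psi\|^2\le|D|\,\|\psi\| .
$$

So $\psi$ stays bounded in the form norm as $n\to0$, and $\|Q\psi\|\to0$. Every weak limit point $\psi_*$ lies in $\ker Q$ and satisfies

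$$
\sigma\langle\Phi,\psi_*\rangle+T(\Phi,\psi_*)=\langle\Phi,f\rangle\qquad\text{for all }\Phi\in\ker Q .
$$

After multiplication by $D$ this form is coercive, so the solution is unique. The equation contains neither $D$ nor $u$. Hence $X_N=\langle f,\psi_*\rangle$ exists and is independent of both.

*Bounds.* For $\sigma>0$,

$$
X_N=\sup_{Q\psi=0}\Big(2\operatorname{Re}\langle f,\psi\rangle-\sigma\|\psi\|^2-T[\psi]\Big). \tag{S14}
$$

Write $\psi^1(x)=Ae^{iqx}$ and $\psi^{aa}(y,z)=e^{iq(y+z)/2}h_a(z-y)$. The constraint with empty $Y$ is $\sum_ah_a(0)=-2A$. The component $\psi^{aa}$ contributes to $\sigma\|\psi\|^2+T[\psi]$ the amount

$$
\frac12\int d\ell\,\Big[\Big(\sigma+\frac{q^2}2\Big)|h_a|^2+2|h_a'|^2\Big]\ \ge\ \kappa\,|h_a(0)|^2,\qquad\kappa=\sqrt{q^2+2\sigma}.
$$

Equality holds for $h_a\propto e^{-\kappa|\ell|/2}$.

For an upper bound on $X_N$, discard the non-negative cost of all other components and use $\sum_a|h_a(0)|^2\ge4|A|^2/N$. Optimizing over $A$ gives $1/X_N\ge\sigma+q^2+4\kappa/N$.

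For a lower bound on $X_N$, take

$$
h_1=0,\qquad h_a(\ell)=-\frac{2A}{N-1}\,e^{-\kappa|\ell|/2}\quad(a\ge2),
$$

and set every component other than $\psi^1$ and these $\psi^{aa}$ to zero. The constraint with empty $Y$ holds by construction. The constraints with non-empty $Y$ involve only components with at least three particles, or two-particle components with an index equal to 1. All of these vanish, so $Q\psi=0$.

Optimizing over $A$ in (S14) gives $1/X_N\le\sigma+q^2+4\kappa/(N-1)$. This proves Eq. (11) and Theorem 3. ∎
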